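\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cW}{\mathcal W}
\newcommand{\cB}{\mathcal B}
\begin{document}

\title{Instanton contributions to Yang-Mills theory in any genus:\\ intersecting Wilson loops and the perturbative expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wilson loops are studied for Yang-Mills theory with any compact connected gauge group on a closed oriented surface of any genus. The loops lie in a disc and may intersect themselves and each other. Their exact average is written as a sum over the classical solutions of Atiyah and Bott. On a given bundle, every truncation of this sum to finitely many instanton sectors is shown to tend, in the decompactification limit, to the perturbative series on the plane with the Wu-Mandelstam-Leibbrandt (WML) propagator. On the sphere the zero-instanton sector is shown to equal the holomorphic-gauge series already at finite area, which proves a conjecture of Nguyen. The Laguerre identity on which Griguolo's result for a simple $U(N)$ loop on the torus depended is also proved.
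\end{abstract}

\section{Introduction}

Two-dimensional Yang-Mills theory is one of the few gauge theories in which perturbation theory can be compared with an exact solution. Its partition function and Wilson loops are known as sums over representations \cite{Mig}. Witten's localization \cite{Wit} reorganizes such sums around the classical solutions, which were classified by Atiyah and Bott \cite{AB}.

On the plane the comparison has an unexpected outcome. In light-cone gauge the theory is free, and the WML prescription \cite{WML} gives the propagator
\begin{equation}\label{prop}
\langle a^b(z)\,a^c(z')\rangle=\delta^{bc}\,\frac{g^2}{4\pi}\,\frac{\bar z-\bar z'}{z-z'}
\end{equation}
for the connection $a(z)dz$. We use this Euclidean form, also called holomorphic gauge, throughout. Staudacher and Krauth \cite{SK} summed the series for a simple $U(N)$ loop of area $A_1$ and found
\begin{equation}\label{SK}
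\cW_{\rm WML}=\frac1N\,e^{-g^2A_1/2}\,L^1_{N-1}(g^2A_1),
\end{equation}
whereas the exact answer is the area law $e^{-Ng^2A_1/2}$.

Bassetto and Griguolo \cite{BG} recognized eq.~(\ref{SK}) as the large-area limit of the zero-instanton sector on the sphere. Griguolo \cite{Gri} argued that any topology should then lead to the same limit, and tested this on the torus. He obtained it for $N=2,3$. For general $N$ he reduced it to the identity
\begin{equation}\label{Lag}
\frac{L^1_N(x)}{N+1}=\oint_0\frac{dz}{2\pi i\,z^{N+1}}\exp\Bigl[\sum_{k\geq1}L^0_k\Bigl(\frac{kx}{N+1}\Bigr)\frac{z^k}{k}\Bigr],
\end{equation}
which he checked up to $N=25$.

Later comparisons have mostly concerned the sphere. They cover multiply wound and adjoint loops \cite{BGV} and concentric circles \cite{GP}. The strongest result we know is due to Nguyen \cite{Ng1}. He proved that the exact average of a simple closed curve on $S^2$ is asymptotic to the holomorphic-gauge series, and conjectured the same for general curves. In higher genus the localized contributions to the partition function are described in \cite{Mei,BV}, and were computed to all orders for $SU(2)$ in \cite{GPPSY}. Exact formulae for intersecting $U(N)$ loops are also available \cite{Lev26}. We know of no comparison with WML beyond genus one, and of none for general intersecting loops in any genus.

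Here we remove the restrictions on the genus, the group, the intersections and the instanton sector. Let $G$ be compact and connected, and let $\Sigma$ be a closed oriented surface of genus $h$ and area $A$. The observable is any finite product of Wilson loops in finite-dimensional representations. The contours consist of finitely many smooth arcs, and their union $\Gamma$ is a finite graph inside a disc $D\subset\Sigma$. Denote by $\cZ_p[w]$ and $\cZ_p[1]$ the contributions of the classical solutions of type $p$ with and without the loops. We prove that, for every finite non-empty set $S$ of types on a given bundle,
\begin{equation}\label{main}
\frac{\sum_{p\in S}\cZ_p[w]}{\sum_{p\in S}\cZ_p[1]}=\cW_{\rm WML}+O(A^{-1/2})
\end{equation}
as $A\to\infty$ with $g$, $D$ and the loops fixed. Here $\cW_{\rm WML}$ is the sum of the series generated by eq.~(\ref{prop}) for the same loops. On the sphere we prove in addition that, at any finite area,
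\begin{equation}\label{main2}
\cZ_0[w]/\cZ_0[1]=\cW^{\,\rm hol}_{S^2},
\end{equation}
where the right side is the sum of the holomorphic-gauge series on $S^2$. This implies Nguyen's conjecture.

In sect.~2 we construct the instanton sectors for a general insertion $w$, using the formulae of Boysal and Vergne \cite{BV}. A positivity argument then shows that at large area each sector sees only the value $w(0)$. In sect.~3 we treat the simple $U(N)$ loop and prove eq.~(\ref{Lag}). In sect.~4 we show that, for general loops, $w$ is the WML series in a constant background field, and we deduce eqs.~(\ref{main}) and (\ref{main2}). Sect.~5 contains the conclusions.

\section{Partition function and instanton sectors}

We fix an invariant scalar product on the Lie algebra $\fg$, equal to $-{\rm Tr}\,XY$ for $U(N)$. We extend it bilinearly and write $x^2=(x,x)$. A Cartan subalgebra splits as $\ft=E\oplus\fz$, where $E$ is spanned by the coroots $\alpha^\vee$ and $\fz$ is the centre. A weight $\lambda\in\ft$ stands for the character $e^X\mapsto e^{i(\lambda,X)}$, and $\rho$ is the Weyl vector. With $\Delta(x)=\prod_{\alpha>0}(\alpha^\vee,x)$, the irreducible representations have dimensions $d_\lambda=\Delta(\lambda+\rho)/\Delta(\rho)$.

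We put $\tau=g^2A$ and study the sum over dominant weights
\begin{equation}\label{Z}
\cZ[w]=\sum_\lambda d_\lambda^{\,2-2h}F(\lambda+\rho),\qquad F(x)=e^{-\tau x^2/2}\,w(x),
\end{equation}
where $w$ is a Weyl-invariant entire function of exponential type. For $w=1$ this is Migdal's partition function, with the Casimir shifted by the constant $\rho^2$. We shall see that all our loop averages have the form $\cZ[w]/\cZ[1]$.

Let $Q$ be the coroot lattice, $Q^*\subset E$ its dual, and $\Lambda=\{m\in\ft:e^{2\pi m}=1\}$. Bundles are labelled by $c\in\Lambda/Q$. By Weyl symmetry, eq.~(\ref{Z}) is proportional to the sum over all $x\in Q^*\oplus\fz$ with $\Delta(x)\neq0$ and $(x-\rho,\Lambda)\subset\mathbb Z$. Imposing the last condition by Poisson summation gives the usual sum over bundles \cite{Wit},
\begin{equation}\label{bundles}
\cZ[w]={\rm const}\sum_{c\in\Lambda/Q}e^{-2\pi i(\rho,c)}\int_E dv\,\cB(v)\,\hat F(v+c).
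\end{equation}
The constant does not depend on $\tau$ or $w$, and
\begin{equation}\label{B}
\hat F(v)=\int_\ft dx\,F(x)e^{2\pi i(x,v)},\qquad
\cB(v)=\sum_{\ell\in Q^*,\ \Delta(\ell)\ne0}\frac{e^{2\pi i(\ell,v)}}{\Delta(2\pi i\ell)^{2h-2}} .
\end{equation}
We fix $c$ and write the integral in eq.~(\ref{bundles}) as $\langle V,\hat F\rangle$. Thus $V$ is the distribution on $\ft$ obtained by translating $\cB\,dv$ to $c+E$.

Call a subspace $\fs\subset E$ \emph{admissible} if it is spanned by coroots. For $h\geq1$, a \emph{type} is a point $p$ that is nearest to the origin on one of the affine spaces $m+\fs$, with $m\in c+Q$ and $\fs$ admissible. For $h=0$ only $\fs=0$ is allowed. Up to the Weyl group these are the Atiyah-Bott types, with curvature $2\pi p/A$ and action $2\pi^2p^2/\tau$. For $U(N)$, $p$ has eigenvalues $k_i/N_i$ with multiplicities $N_i$. Since $p$ is the average of $m$ over a subgroup of the Weyl group, all types lie in one lattice.

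Let $\fs_p$ be the span of the coroots orthogonal to $p$. For $h\ge1$, the affine spaces that give $p$ have the form $p+\fs$ with $\fs\subset\fs_p$, and $p+\fs_p$ is one of them.

We are going to write $V=\sum_pV_p$ with the following properties.
\begin{itemize}
\item[(a)] $V_p$ is supported in the region $(v-p,p)\geq0$.
\item[(b)] $V_p(p+v)$ is a finite sum of distributions homogeneous in $v$. Only finitely many different ones occur as $p$ varies.
\item[(c)] Its component $U_p$ of highest degree $j_p$ has $\kappa_p=\langle U_p,e^{-2\pi^2v^2}\rangle\neq0$, and the sign of $\kappa_p$ depends only on $j_p$.
\end{itemize}
Properties (a) and (b) determine the $V_p$. Indeed, take a shortest $p$ at which two decompositions differ. By (a), all other terms with $|p'|\geq|p|$ vanish near $p$. The two versions of $V_p$ therefore agree near $p$, and by (b) they agree everywhere.

The instanton contributions are defined by
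\begin{equation}\label{Zp}
\cZ_p[w]=\langle V_p,\hat F\rangle ,
\end{equation}
and their sum converges by (b). They have the expected weight at weak coupling. A shift of contour gives
\begin{equation}\label{weak}
\hat F(v)=e^{-2\pi^2v^2/\tau}\int_\ft dx\,e^{-\tau x^2/2}\,w(x+2\pi iv/\tau).
\end{equation}
For Wilson loops we shall find $|w(x)|\leq Ce^{Cg^2|x|}$ as $g\to0$ at fixed areas. Since $|v|\geq|p|$ on the support of $V_p$, the sector $p$ is bounded by $e^{-2\pi^2p^2/\tau}$ times a power of $\tau$. In the same way the sum over all $p\neq0$ is exponentially small.

On the sphere, Poisson summation makes $V$ a multiple of $\sum_{p\in c+Q}\Delta(\partial)^2\delta_p$. All the $\kappa_p$ are equal, and proportional to $\int\Delta(x)^2e^{-x^2/2}dx$. Hence (a)--(c) hold.

On the torus we remove the condition $\Delta(\ell)\neq0$ by inclusion and exclusion:
\begin{equation}\label{torus}
\cB(v)=\sum_\fs\mu(\fs)\sum_{\ell\in Q^*\cap\fs^\perp}e^{2\pi i(\ell,v)} .
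\end{equation}
Here $\mu$ is the M\"obius function of the admissible subspaces, and $(-1)^{\dim\fs}\mu(\fs)>0$ by Rota's sign theorem for geometric lattices \cite{Rota}. The inner sum is a positive multiple of Lebesgue measure on $Q+\fs$. We translate by $c$ and collect in $V_p$ the affine spaces whose nearest point is $p$. Then $U_p$ is a multiple of Lebesgue measure on $\fs_p$, with sign $(-1)^{\dim\fs_p}$ and degree $\dim\fs_p-\dim\ft$. Again (a)--(c) hold.

For $h\geq2$ the denominators in eq.~(\ref{B}) have poles, and more work is needed. Let $\Phi$ be the list of positive coroots, each repeated $2h-2$ times. For admissible $\fs$, let $\cB_\fs$ be the series (\ref{B}) built on $\fs$ from $\Phi\cap\fs$ and $Q\cap\fs$, with $\cB_0=1$.

Suppose that $\eta$ is orthogonal to $\fs$ but to no $\phi\in\Phi\setminus\fs$. Reverse those $\phi$ that have $(\phi,\eta)<0$. We define $T_{\fs,\eta}$ as the image of Lebesgue measure on $\{t_\phi\geq0\}$ under $t\mapsto\sum_{\phi\in\Phi\setminus\fs} t_\phi\phi$, multiplied by $-1$ for each reversal. \emph{Since the multiplicities are even, $T_{\fs,\eta}$ is a positive measure.}

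We use three results of \cite{BV}, in which densities refer to Lebesgue measures normalized by the lattices. The \emph{walls} are the $Q$-translates of the admissible hyperplanes, and they cut $E$ into \emph{cells}.
\begin{itemize}
\item[(i)] $\cB$ is a function, equal to a polynomial on each cell.
\item[(ii)] (Theorem 1.1.) On crossing the wall $\fs=\eta^\perp$ in the direction of $\eta$, the polynomial increases by $b*(T_{\fs,\eta}-T_{\fs,-\eta})$. Here $b$ is the polynomial density on $\fs$ that equals $\cB_\fs$ on the facet crossed.
\item[(iii)] (Theorem 9.3.) For generic $\beta\in E$ one has the locally finite sum
\begin{equation}\label{dec}
\cB=\sum_{\fa}b_\fa*T_{\fs,\,\beta_\fa-\beta}
\end{equation}
over the affine spaces $\fa=m+\fs$, with $m\in Q$ and $\fs$ admissible. Here $\beta_\fa$ is the orthogonal projection of $\beta$ on $\fa$, and $b_\fa$ is the polynomial density on $\fa$ that equals $\cB_\fs(v-m)$ near $\beta_\fa$.
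\end{itemize}

The point to be settled is that the leading terms in eq.~(\ref{dec}) do not integrate to zero. We claim that all the polynomials of $\cB_\fs$ have degree $|\Phi\cap\fs|$ and the same leading part $P_\fs$, and that
\begin{equation}\label{pos}
(-1)^{\dim\fs}P_\fs\geq0,\qquad P_\fs\not\equiv0 .
\end{equation}
This is clear for $\fs=0$. We proceed by induction on the dimension, and write the step for $\fs=E$, with $d=|\Phi|$.

Let $\eta$ run over the primitive vectors of $Q^*$, of both signs, that are normal to admissible hyperplanes. Put
\[
S_\eta=P_{\eta^\perp}*T_{\eta^\perp,\eta}.
\]
By induction this is a non-zero function, homogeneous of degree $d-1$, supported in $(\eta,v)\geq0$, and of constant sign $(-1)^{\dim E-1}$. By (ii), the jump across any wall normal to $\eta$ is $S_\eta-S_{-\eta}$ plus terms of lower degree.

Let $b(v)$ be the polynomial on some cell. By periodicity, the polynomial on the cell translated by $m\in Q$ is $b(v-m)$. The walls normal to $\eta$ are given by $(\eta,v)\in\mathbb Z$, so a generic path between the two cells crosses $(\eta,m)$ of them, counted with sign. Adding the jumps we get
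\[
b(v-m)-b(v)=\sum_\eta(\eta,m)S_\eta(v)+(\text{degree}<d-1).
\]
It follows that $b$ has degree at most $d$, and that its part $P_E$ of degree $d$ obeys $-\partial_mP_E=\sum_\eta(\eta,m)S_\eta$. This relation is linear in $m$, so it holds for every $m\in E$. Taking $m=v$ and using Euler's identity,
\begin{equation}\label{rec}
P_E(v)=-\frac1d\sum_\eta(\eta,v)\,S_\eta(v).
\end{equation}
The right side does not depend on the cell, and all its terms have the same sign. This proves eq.~(\ref{pos}).

We now translate eq.~(\ref{dec}) by $c$, and choose $\beta$ very close to the point of $c+E$ nearest to the origin. Let $V_p$ be the sum of the terms whose space $\fa$ has nearest point $p$. The non-zero values of $(\phi,p)$ are bounded away from zero. Hence $(\phi,\beta_\fa-\beta)$ has the sign of $(\phi,p)$ whenever the latter is non-zero, which gives (a). Property (b) holds because $p-m$ takes finitely many values modulo $Q\cap\fs$.

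The term $\fa=p+\fs$ has highest degree $|\Phi|+\dim\fs-\dim\ft$, and this is largest only for $\fs=\fs_p$. Up to a positive factor we therefore have
\[
U_p=P_{\fs_p}*T_{\fs_p,p}.
\]
By eq.~(\ref{pos}) this is a non-zero measure of sign $(-1)^{\dim\fs_p}$, and (c) follows.

The decompactification limit can now be taken in every genus at once. We have $\hat F(p+v)=\tau^{-\dim\ft/2}\hat G_\tau(v/\sqrt\tau)$, where
\[
G_\tau(y)=e^{-y^2/2}\,w(y/\sqrt\tau)\,e^{2\pi i(y,p)/\sqrt\tau}.
\]
A component $U$ of degree $j$ thus contributes $\tau^{j/2}\langle U,\hat G_\tau\rangle$ to eq.~(\ref{Zp}). Since $w$ has exponential type, $G_\tau=w(0)e^{-y^2/2}+O(\tau^{-1/2})$ in every Schwartz seminorm. Consequently
\[
\cZ_p[w]=(2\pi)^{\dim\ft/2}\,\tau^{j_p/2}\bigl[\kappa_p\,w(0)+O(\tau^{-1/2})\bigr].
\]
By (c) the dominant terms of a finite sum cannot cancel, and we conclude that
\begin{equation}\label{limit}
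\frac{\sum_{p\in S}\cZ_p[w]}{\sum_{p\in S}\cZ_p[1]}=w(0)+O(\tau^{-1/2}).
\end{equation}

\section{Instanton contributions to Wilson loops: the simple $U(N)$ loop}

Consider the normalized fundamental trace along a simple contractible loop, and put $\varepsilon=g^2A_1$. Crossing the loop raises one component of $x=\lambda+\rho$ by one unit. Rusakov's formula \cite{Mig} is therefore $\cZ[w]/\cZ[1]$, with
\begin{align}
w(x)&=\frac1N\sum_{i=1}^Ne^{-\varepsilon x_i-\varepsilon/2}\prod_{j\neq i}\Bigl(1+\frac1{x_i-x_j}\Bigr)\nonumber\\
&=\frac{e^{-\varepsilon/2}}N\oint\frac{dz}{2\pi i}\,e^{-\varepsilon z}\prod_{j=1}^N\Bigl(1+\frac1{z-x_j}\Bigr).\label{wUN}
\end{align}
The contour surrounds all the $x_j$. This form is familiar from random matrices in an external source \cite{BH}. It shows that the poles which complicate the Poisson resummation in \cite{Gri} cancel in the sum over $i$, so that $w$ is entire and of exponential type. At the origin
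\[
w(0)=\frac{e^{-\varepsilon/2}}N\sum_{k=0}^{N-1}\binom N{k+1}\frac{(-\varepsilon)^k}{k!}=\frac{e^{-\varepsilon/2}}N\,L^1_{N-1}(\varepsilon).
\]
By eq.~(\ref{limit}), eq.~(\ref{SK}) is recovered for every $N$, in every genus and in every sector.

On the torus the zero-instanton sector is also explicit at finite area. The admissible subspaces correspond to partitions of $\{1,\dots,N\}$, and a block of size $k$ contributes a factor $(-1)^{k-1}(k-1)!$ to $\mu$. There are $N!/\prod_k(k!^{\nu_k}\nu_k!)$ partitions with $\nu_k$ blocks of size $k$. Eq.~(\ref{torus}) then gives, up to normalization,
\begin{equation}\label{finite}
\cZ_0[w]=\sum_{\nu_1+2\nu_2+\dots=N}\ \prod_k\frac1{\nu_k!}\Bigl(\frac{(-1)^{k-1}}k\Bigr)^{\nu_k}\int d^\nu y\;F(x(y)).
\end{equation}
Here $\nu=\sum\nu_k$, and $x(y)$ repeats each $y_i$ as many times as the size of its block. For $w=1$ this is the zero-instanton partition function of \cite{Gri}. With eq.~(\ref{wUN}) it gives for all $N$ the Wilson loop considered there for $N=2,3$.

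We have not needed eq.~(\ref{Lag}), but it has a short proof by Lagrange inversion. Put $y=x/(N+1)$ and $\varphi(u)=(1+u)e^{-yu}$, so that $L^0_k(ky)=[u^k]\varphi(u)^k$. Let $u(z)$ be the power series solving $u=z\varphi(u)$. Lagrange's formula gives
\[
1+\sum_{k\geq1}L^0_k(ky)z^k=\frac1{1-z\varphi'(u)}=\frac{zu'(z)}{u(z)} .
\]
Since $u/z\to1$ at $z=0$, integration shows that the exponential in eq.~(\ref{Lag}) equals $u(z)/z$. Its coefficient of $z^N$ is
\[
[z^{N+1}]\,u=\frac1{N+1}[u^N]\,(1+u)^{N+1}e^{-xu}=\frac{L^1_N(x)}{N+1},
\]
as required.

\section{Instanton contributions to Wilson loops: general contours and the WML series}

For intersecting loops there is no closed formula like eq.~(\ref{SK}) to compare with, so we relate the exact and perturbative expressions directly. We identify $D$ with a round disc in $\mathbb C$, preserving area and orientation. The components of the complement of $\Gamma$ will be called faces.

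Choose distinct points $u_1,\dots,u_n$ off $\Gamma$, with weights $\varepsilon_k$ that add up in each face to $g^2$ times its area in $D$. Join a base point to the $u_k$ by straight segments with distinct directions. Let $\mathcal C_k$ follow the $k$-th segment, circle $u_k$ anticlockwise and return. Each contour is homotopic to a word in the $\mathcal C_k$. The observable thus becomes a conjugation-invariant polynomial $f(M_1,\dots,M_n)$ in the corresponding holonomies and their inverses. The holonomy $M_\infty$ of $\partial D$ is the ordered product of the $M_k$.

In the exact theory on the disc the $M_k$ are independent, with heat-kernel weights $K_{\varepsilon_k}$ \cite{Lev}. Our normalization is $K_\varepsilon=\sum_\lambda d_\lambda e^{-\varepsilon(\lambda+\rho)^2/2}\chi_\lambda$. Gluing the rest of $\Sigma$ gives eq.~(\ref{Z}), with $w(\ell)$ replaced at $\ell=\lambda+\rho$ by
\begin{equation}\label{wl}
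w_\lambda=e^{\sum_k\varepsilon_k\ell^2/2}\,I_\lambda,\qquad
I_\lambda=\int\prod_kdM_k\,K_{\varepsilon_k}(M_k)\;f(M)\,\frac{\chi_\lambda(M_\infty)}{d_\lambda}.
\end{equation}
This expression makes sense for any points of $\mathbb C\setminus\Gamma$ and any non-negative weights. By subdivision invariance \cite{Mig,Lev}, it depends on them only through the total weight in each face. The weight of the outer face cancels between the two factors.

We shall parametrize the $M_k$ as the monodromies of the Fuchsian equation
\begin{equation}\label{Fuchs}
\Psi'(z)=a(z)\Psi(z),\qquad a(z)=\frac1{2\pi i}\sum_k\frac{X_k}{z-u_k},\qquad X_k\in\fg_{\mathbb C},
\end{equation}
with $\Psi=1$ at the base point. For small residues there are no resonances. Then $M_k$ is conjugate to $e^{X_k}$, and $M_\infty$ is conjugate to $e^{X_\infty}$, where $X_\infty=\sum_kX_k$. Hence $Y_k=\log M_k=X_k+O(X^2)$ is conjugate to $X_k$.

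Let $J$ be the invariant entire function given on $\ft$ by
\[
J(X)=\prod_{\alpha>0}\frac{\sin\frac12(\alpha,X)}{\frac12(\alpha,X)} ,
\]
so that $J^2$ is the Jacobian of the exponential map. We need the formula
\begin{equation}\label{Jac}
\det\frac{\partial Y}{\partial X}=\frac{J(X_\infty)}{\prod_kJ(X_k)} .
\end{equation}
It is a case of the product formulae for determinants of periods \cite{Ter}, and a form of the Jacobian condition in the Kashiwara-Vergne problem \cite{KV}. We derive it by the classical method of a difference equation in an auxiliary exponent.

For this computation we put the base point at $z=0$. Let $R_k={\rm ad}X_k/2\pi i$. The matrix $\Xi={\rm Ad}\,\Psi^{-1}$ obeys $\Xi'=-\Xi\sum_lR_l/(z-u_l)$. For $s=0,1,2,\dots$ define the block matrix
\[
\Pi_{kl}(s)=\frac1{2\pi i}\int_{\mathcal C_k}\frac{z^s\,\Xi(z)\,dz}{z-u_l}.
\]
Varying eq.~(\ref{Fuchs}) gives $M_k^{-1}\delta M_k=\sum_l\Pi_{kl}(0)\,\delta X_l$, so that
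\begin{equation}\label{Jac2}
\det\Pi(0)=\prod_kJ(X_k)^2\,\det\frac{\partial Y}{\partial X}.
\end{equation}

For $s\geq1$ we have $\int_{\mathcal C_k}d(z^s\Xi)=0$, since $z=0$ at both ends. Together with $z/(z-u_l)=1+u_l/(z-u_l)$ this yields
\[
\Pi_{kl}(s)-\frac1s\sum_m\Pi_{km}(s)R_m=u_l\,\Pi_{kl}(s-1).
\]
Set $\tilde\Pi_{kl}(s)=u_k^{-s}\Pi_{kl}(s)$ and $R=\sum_mR_m$. The block matrix $\delta_{ml}-R_m/s$ has determinant $\det(1-R/s)$. Taking determinants and iterating, we find
\begin{equation}\label{iter}
\det\Pi(0)=\det\tilde\Pi(s)\,\prod_{j=1}^s\det(1-R/j).
\end{equation}
For $X\in\ft$ the non-zero eigenvalues of ${\rm ad}X/2\pi i$ are $\pm(\alpha,X)/2\pi$. By Euler's product for the sine, the product in eq.~(\ref{iter}) tends to $J(X_\infty)$ as $s\to\infty$.

It remains to find the limit of $\det\tilde\Pi(s)$. Along $\mathcal C_k$ we can write
\[
\Xi(z)=C_k\,(z/u_k-1)^{-R_k}H_k(z),
\]
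with $H_k$ holomorphic near the $k$-th segment and $H_k(u_k)=1$. All the $R_l$ are traceless, so $\det\Xi=1$ and $\det C_k=1$. We substitute $z=u_k(1+y/s)$. The variable $y$ runs from $-s$ to $-1$, round the unit circle, and back. On the straight parts $(1+y/s)^s\leq e^y$, so dominated convergence and Hankel's integral give
\[
s^{-R_k}C_k^{-1}\,\tilde\Pi_{kl}(s)\ \longrightarrow\ \frac{\delta_{kl}}{2\pi i}\int e^y\,y^{-R_k-1}dy=\delta_{kl}\,\Gamma(1+R_k)^{-1},
\]
with $\Gamma$ here Euler's function. The prefactor on the left has unit determinant. By the reflection formula, $\det\tilde\Pi(s)\to\prod_kJ(X_k)$. Thus $\det\Pi(0)=J(X_\infty)\prod_kJ(X_k)$, and eq.~(\ref{Jac}) follows from eq.~(\ref{Jac2}).

We return to eq.~(\ref{wl}). Let $\gamma_\varepsilon$ be the centred Gaussian density of variance $\varepsilon$ on $\fg$. Kirillov's character formula reads
\begin{equation}\label{Kir}
J(X)\,\frac{\chi_\lambda(e^X)}{d_\lambda}=\int_Gdk\;e^{i({\rm Ad}_k\ell,X)} .
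\end{equation}
It implies that $K_\varepsilon(M)dM$ is the image of $J(Y)\gamma_\varepsilon(Y)dY$ under $M=e^Y$, because these two invariant measures give the same integral to every character. This is the wrapping formula of \cite{DW}. Therefore
\begin{equation}\label{I1}
I_\lambda=\int_{\fg^n}\prod_kdY_k\,\gamma_{\varepsilon_k}(Y_k)J(Y_k)\;f(e^Y)\,\frac{\chi_\lambda(M_\infty)}{d_\lambda}.
\end{equation}
Now we pass from $Y$ to $X$. The factors $\gamma_{\varepsilon_k}$ and $J$ keep their form, since $Y_k$ is conjugate to $X_k$. The Jacobian (\ref{Jac}) replaces $\prod_kJ(X_k)$ by $J(X_\infty)$, which is the factor needed to apply eq.~(\ref{Kir}) to $\chi_\lambda(M_\infty)$. The average over $G$ can be dropped by invariance, and we obtain
\begin{equation}\label{I2}
I_\lambda=\int_{\fg^n}\prod_kdX_k\,\gamma_{\varepsilon_k}(X_k)\;f(M(X))\;e^{i(\ell,X_\infty)} .
\end{equation}

The substitution is complex and is defined only near the origin, so this step needs a justification. Replace every $\varepsilon_k$ by $t\varepsilon_k$. Then $I_\lambda$ is entire in $t$, because only finitely many representations of each $M_k$ occur in $f\chi_\lambda$. The right side of eq.~(\ref{I2}) is entire as well. Indeed $f(M(X))$ is entire and bounded by $Ce^{C\sum|X_k|}$, by Gronwall's inequality, and odd powers of $\sqrt t$ integrate to zero. It is therefore enough to compare the expansions of eqs.~(\ref{I1}) and (\ref{I2}) at $t=0$.

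For a real substitution $Y=X+O(X^2)$, Laplace's method shows that such expansions obey the ordinary rule for changing variables. At each order this rule is a polynomial identity in finitely many Taylor coefficients of the substitution. It thus holds for complex coefficients too, and eq.~(\ref{I2}) is exact.

Completing the squares in eq.~(\ref{I2}), we find $w_\lambda=w(\lambda+\rho)$ with
\begin{equation}\label{w}
w(x)=\int_{\fg^n}\prod_kdX_k\,\gamma_{\varepsilon_k}(X_k)\;f\bigl(M(X_1+i\varepsilon_1x,\dots,X_n+i\varepsilon_nx)\bigr).
\end{equation}
This function is invariant and entire in $x\in\fg_{\mathbb C}$. It obeys $|w(x)|\leq Ce^{Cg^2|x|}$ for bounded $g$, as required in sect.~2. It is also entire in the $\varepsilon_k$, with Taylor coefficients that are invariant polynomials in $x$. Such polynomials are fixed by their values at the points $\lambda+\rho$. Hence $w$ is the only interpolation of the $w_\lambda$ with this property, and it reduces to eq.~(\ref{wUN}) for a simple loop. For the same reason, $w(x)$ depends for every $x$ only on the total weights of the bounded faces.

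We can now make contact with Feynman diagrams. For a positive measure $\sigma$ on $\mathbb C$, let $\cW_\sigma(x)$ be the series obtained by expanding the path-ordered exponentials and applying Wick's rule with
\begin{equation}\label{Wick}
\langle a(z)\rangle=\frac x{2\pi}\int\frac{d\sigma(u)}{z-u},\qquad
\langle a^b(z)a^c(z')\rangle_{\rm conn}=-\frac{\delta^{bc}}{4\pi^2}\int\frac{d\sigma(u)}{(z-u)(z'-u)} .
\end{equation}
This integral form of the propagator is used in \cite{Ng2}. The term of order $n$ in $\sigma$ can be written as
\begin{equation}\label{kn}
\int k_n(u_1,\dots,u_n)\,d\sigma(u_1)\cdots d\sigma(u_n).
\end{equation}
The kernel $k_n$ is a finite sum of iterated integrals of the forms $dz/(z-u_i)$ along the contours. It is symmetric, independent of $\sigma$, and continuous for $u_i\notin\Gamma$.

Eq.~(\ref{kn}) is immediate when $\sigma$ consists of finitely many atoms off $\Gamma$. It also holds when $\sigma$ is finite and has a bounded density. In that case $\int d\sigma/|z-u|$ is bounded, and
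\[
\int\frac{d\sigma(u)}{|z-u|\,|z'-u|}\leq C\bigl(1+\bigl|\log|z-z'|\bigr|\bigr)
\]
is integrable on $\Gamma\times\Gamma$. Each propagator has its own pair of contour variables, so Fubini's theorem applies.

For $\sigma=\sum_k\varepsilon_k\delta_{u_k}$, eq.~(\ref{Wick}) gives precisely the mean and covariance of the field (\ref{Fuchs}) in eq.~(\ref{w}). Thus $\cW_\sigma(x)=w(x)$ for atomic measures. In particular $n!\,k_n(u_1,\dots,u_n)$ is the coefficient of $\varepsilon_1\cdots\varepsilon_n$ in $w(x)$, for distinct $u_i$. We have seen that $w(x)$ does not change when a point moves inside its face. It follows that \emph{$k_n$ is constant on each product of faces}.

The integral (\ref{kn}) therefore depends only on the masses that $\sigma$ gives to the faces. For finite measures with a bounded density we conclude again that
\begin{equation}\label{key}
\cW_\sigma(x)=w(x),
\end{equation}
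where $w$ is computed with those masses. The series converges, since $w$ is entire in the weights.

Take first $d\sigma=g^2d^2u$ on the disc $D$, centred at the origin. For $z\in D$ one has $\int_Dd^2u/(z-u)=\pi\bar z$. By partial fractions, the covariance in eq.~(\ref{Wick}) is then exactly the WML propagator (\ref{prop}). The mean is $g^2x\bar z/2$, a background of constant curvature $ig^2x$. Setting $x=0$ we get
\[
w(0)=\cW_{\rm WML}.
\]
Together with eq.~(\ref{limit}), this proves eq.~(\ref{main}).

Take next $\Sigma=S^2$, with a conformal coordinate in which $\infty\notin\Gamma$, and let $\sigma$ be $g^2$ times the area form. By Weyl's integration formula the zero-instanton sector is
\begin{equation}\label{sph}
\frac{\cZ_0[w]}{\cZ_0[1]}=\frac{\int_\ft dx\,\Delta(x)^2e^{-\tau x^2/2}w(x)}{\int_\ft dx\,\Delta(x)^2e^{-\tau x^2/2}}=\int_\fg dx\,\gamma_{1/\tau}(x)\,\cW_\sigma(x).
\end{equation}
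The Cauchy transform of $\sigma$ is smooth, so the covariance in eq.~(\ref{Wick}) is bounded on $\Gamma\times\Gamma$. The Wick series is then dominated by $e^{C(1+|x|)}$ and can be averaged term by term. The average over $x$ removes the mean and changes the covariance into $\delta^{bc}$ times
\[
-\frac1{4\pi^2}\Bigl[\int\frac{d\sigma(u)}{(z-u)(z'-u)}-\frac1\tau\int\frac{d\sigma(u)}{z-u}\int\frac{d\sigma(u')}{z'-u'}\Bigr].
\]
This is the holomorphic-gauge propagator on the sphere \cite{GP,Ng2}. For the round area form, $\int d\sigma/(z-u)=\tau\bar z/(1+|z|^2)$, and it takes the familiar form
\[
\frac\tau{4\pi^2}\,\frac1{(1+|z|^2)(1+|z'|^2)}\,\frac{\bar z-\bar z'}{z-z'} .
\]
Eq.~(\ref{sph}) is therefore eq.~(\ref{main2}). The other sectors are exponentially small by eq.~(\ref{weak}), while $\cZ_0[1]$ is a pure power of $\tau$. Hence, as $g\to0$ at fixed areas,
\begin{equation}
\frac{\cZ[w]}{\cZ[1]}=\cW^{\,\rm hol}_{S^2}+O(e^{-C/g^2})
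\end{equation}
for some $C>0$. This proves the conjecture of \cite{Ng1}, with an exponentially small remainder and for products of loops as well.

\section{Conclusions}

Any system of Wilson loops in a disc enters the exact solution through a single entire function $w(x)$. We have identified this function with the WML series in a constant imaginary background field. At large area each instanton sector evaluates it at $x=0$, whatever the genus and the gauge group. The independence of the topology proposed in \cite{Gri} therefore holds in general, and it is not peculiar to the zero-instanton sector.

The complete sum (\ref{Z}) behaves differently. At large area it is dominated by the trivial representation, and the average tends to $w(\rho)$. The exact average on the plane is thus the WML series in the background $x=\rho$. For example, eq.~(\ref{wUN}) gives $w(\rho)=e^{-Ng^2A_1/2}$. By eq.~(\ref{main}), no finite set of sectors on a given bundle moves the limit from $w(0)$ towards $w(\rho)$, so the area law requires infinitely many of them.

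Our results are for a fixed gauge group, and the error in eq.~(\ref{main}) has not been estimated uniformly in $N$. Loops that do not fit in a disc are not covered. For $h\geq1$ the sectors were defined from the exact solution, and we have not derived them from Feynman diagrams on $\Sigma$ at finite area. Such a derivation would have to include the integral over the moduli of flat connections.

\end{document}
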